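\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Proof}{{\bf Proof}.\ }
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\sip}{\smallskip}
\newcommand{\bip}{\bigskip}

\begin{document}
\sloppy

\title{Belyi maps and $F$-manifolds without flat structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to every rational Belyi function a generically semisimple three-dimensional
$F$-manifold with Euler field, and show that it admits a compatible flat connection if
and only if the function is a Galois covering. We also decide the same question for the
higher-dimensional analogues of these manifolds. It follows that the existence conjecture
of David and Hertling for meromorphic connections over $F$-manifolds fails in every
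dimension greater than two.
\end{abstract}

\bip

{\bf 1. Introduction.} If one forgets the metric of a Frobenius manifold, what remains is a
multiplication of vector fields obeying one integrability condition, that is, an
$F$-manifold in the sense of Hertling and Manin \cite{HM}. If one forgets the metric but
keeps its Levi-Civita connection, the result is an $F$-manifold with a compatible flat
structure \cite{M}, or a solution of the oriented associativity equations. Can the flat
structure always be put back, at least locally?

\sip

There is nothing to do at a point where the multiplication is semisimple. For a {\em
generically}\, semisimple $F$-manifold the question is therefore about its singular
points. The answer is known to be positive for unfoldings of isolated hypersurface
singularities and for orbit spaces of Coxeter groups (see \cite{H}), for orbit spaces of
well-generated complex reflection groups \cite{KMS,AL}, and for regular $F$-manifolds
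\cite{DH1}. David and Hertling \cite{DH2} split the construction of a flat structure into
steps, one of which is to find a bundle with a meromorphic connection, a so-called
$(TE)$-structure, inducing the given multiplication. They made a conjecture on the existence
and uniqueness of such bundles and proved it in dimension two. We are concerned only with
the existence part, which we take in the following form: {\em every irreducible germ of a
generically semisimple $F$-manifold with Euler field is induced by a $(TE)$-structure}.
In dimension three a large part of the classification of $F$-manifolds was carried out by
Basalaev and Hertling \cite{BH}.

\sip

We show that the answer is negative, and the conjecture false, in every dimension
$n\geq 3$. Our smallest example is $\C^3$ with coordinates $t,x,y$, unit field $\p_t$ and
multiplication
\begin{equation}\label{ex}
\p_x\circ\p_x=x(2y-x)\,\p_x,\qquad \p_x\circ\p_y=x^2\,\p_x,\qquad
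\p_y\circ\p_y=4y^2\,\p_y-x(x+2y)\,\p_x .
\end{equation}
It belongs to a family of $F$-manifolds obtained from homogeneous coverings of $\C^n$
branched over the diagonals. Section 2 fixes the notions, Section 3 constructs the family,
and Section 4 supplies some of its members with flat connections. In Section 5 we prove
that no other member has one, even formally. For $n=3$ the family is indexed by the
rational Belyi functions, and the flat members are exactly the cyclic, dihedral,
tetrahedral, octahedral and icosahedral ones.

\bip

{\bf 2. Is every $F$-manifold flat?} Unless stated otherwise, all manifolds, tensors and
connections are holomorphic.

\bip

{\bf 2.1. Reminder on $F$-manifolds \cite{HM,H}.} An {\em $F$-manifold}\, is a manifold $M$
with a commutative and associative multiplication $\circ$ on $T_M$, having a unit field $e$
and satisfying
$$
\Lie_{X\circ Y}(\circ)=X\circ \Lie_Y(\circ)+Y\circ \Lie_X(\circ).
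$$
Putting $X=Y=e$ gives $\Lie_e(\circ)=0$. An {\em Euler field}\, is a vector field $E$ with
$\Lie_E(\circ)=\circ$. A germ $(M,0)$ is {\em irreducible}\, if $T_0M$ is a local algebra.

\sip

The model example is $\C^n$ with coordinates $u_1,\ldots,u_n$ and
$$
\pi_i\circ\pi_j=\delta_{ij}\pi_i,\qquad e=\sum_i\pi_i,\qquad E=\sum_i u_i\pi_i,\qquad
\mbox{where}\ \ \pi_i:=\p/\p u_i .
$$
Near a point with semisimple tangent algebra every $F$-manifold multiplication has this
form. The $u_i$ are then called {\em canonical coordinates}; they are unique up to order
and additive constants. If such points are dense, $M$ is {\em generically semisimple}.

\bip

{\bf 2.2. Compatible connections.} Let $C$ be the $\mathrm{End}\,T_M$-valued 1-form
$C_XY=X\circ Y$. A torsion-free connection $\nabla$ on $T_M$ is {\em compatible}\, with
$\circ$ if $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$ or, equivalently, if
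$d^\nabla C=0$. In coordinates, with $\nabla_a=\p_a+A_a$ and $C_a=C_{\p_a}$, the last
equation reads
\begin{equation}\label{first}
\p_aC_b-\p_bC_a+[A_a,C_b]-[A_b,C_a]=0 .
\end{equation}
A {\em flat structure}\, on $M$ is a flat compatible connection. We do not require the unit
to be parallel. If $\nabla$ is a flat structure, then $\nabla+z^{-1}C$ is flat for every
$z\neq 0$.

\bip

{\bf 2.3. Definition.} Let $x_0,\ldots,x_m$ be coordinates centred at $0\in M$. A {\em formal
$(T)$-structure}\, over $(M,0)$ is a collection of pairwise commuting operators
$$
D_a=z\p_a+C_a+zB_a,\qquad a=0,\ldots,m,
$$
on the free $\C[[x_0,\ldots,x_m,z]]$-module with a basis $v_0,\ldots,v_m$. Here $C_a$ acts
on the $v_b$ as it does on the $\p_b$, and the $B_a$ are arbitrary matrices over
$\C[[x_0,\ldots,x_m,z]]$.

\sip

A flat structure gives an example, with $B_a=A_a$. A $(TE)$-structure inducing $\circ$ is
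a bundle on $(\C\times M,0)$ with a flat meromorphic connection of Poincar\'e rank one
along $z=0$, whose Higgs bundle at $z=0$ is isomorphic to $(T_M,\pm C)$. It also gives an
example: lift the frame $\p_0,\ldots,\p_m$, forget the derivative in $z$, and if necessary
change the sign of $z$. So a germ without formal $(T)$-structures has neither a flat
structure nor a $(TE)$-structure.

\bip

{\bf 2.4. Lemma.} {\em (i) An $F$-manifold of dimension at most two has a flat structure
near each point.

(ii) A generically semisimple $F$-manifold of dimension three has a compatible connection
near each point.}

\sip

\Proof Choose coordinates with $e=\p_0$. Then $C_0=\mathrm{Id}$, and no $C_a$ depends on
$x_0$. In dimension at most two, (\ref{first}) therefore holds with all $A_a=0$.

\sip

In dimension three put $A_0=0$, and $A_ae=0$, $A_a\p_c=\al_{ac}e$ for $a,c\in\{1,2\}$. The
only equation to check is $T=0$, where $T$ is the left hand side of (\ref{first}) for
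$(a,b)=(1,2)$. We have $Te=(\al_{12}-\al_{21})e$ and
$$
T\p_c\equiv(\p_1C_2-\p_2C_1)\p_c-\al_{1c}\p_2+\al_{2c}\p_1 \pmod e .
$$
Hence the $\al_{ac}$ can be chosen so that $TX=\tau(X)e$ for some 1-form $\tau$. Near a
semisimple point, in the frame $\pi_i$, the form $C$ is the closed diagonal matrix
$\mathrm{diag}(du_i)$. So $d^\nabla C$ has zero diagonal in this frame, whatever the
connection. The diagonal entries of $T$ are the $\tau(\pi_i)$. Thus $T=0$. In particular
$\al_{12}=\al_{21}$, and the connection is torsion-free. \qed

\bip

We shall see that both bounds on the dimension are sharp.

\bip

{\bf 3. $F$-manifolds from branched coverings.} Fix $n\geq 3$ and $N\geq 2$, and put $m=n-1$.
From now on the indices $a,b,c$ run from $1$ to $m$, and $i,j,l$ from $1$ to $n$. Let
$M=\C\times\C^m$ have coordinates $t=x_0$ and $x=(x_1,\ldots,x_m)$. Homogeneous polynomials
$\varphi_1,\ldots,\varphi_n$ of degree $N$ in $x$ define a map
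$$
u:M\longrightarrow\C^n,\qquad u_i=t+\varphi_i(x).
$$
We write $u_{ij}=u_i-u_j=\varphi_i-\varphi_j$, and denote by $W(x)$ the Jacobian determinant
of $u$.

\bip

{\bf 3.1. Definition.} The collection $\varphi=(\varphi_1,\ldots,\varphi_n)$ is a {\em Belyi
system}\, if
\begin{itemize}
\item[(i)] the polynomials $u_{ij}$ have no common zero except $x=0$, so that $u$ is a
finite map;
\item[(ii)] $W$ has no zeros on the set $U=\{u_{ij}\neq 0\ \mbox{for all}\ i\neq j\}\subset M$.
\end{itemize}

{\bf 3.1.1. Example.} Let $n=3$. Condition (i) says that $\beta=u_{13}/u_{23}$ is a rational
function of degree $N$ on $\PP^1$. The zeros of the binary form $W$ are the critical points
of $\beta$. So (ii) says that $\beta$ is branched only over $0$, $1$ and $\infty$. Thus
every rational Belyi function of degree at least two gives a Belyi system.

\bip

{\bf 3.1.2. Example.} Take a tree with vertices $1,\ldots,n$, orient its edges and number
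them from $1$ to $m$. Choose $\varphi$ so that $u_{ij}=x_a^N$ whenever the $a$-th edge goes
from $i$ to $j$. Then $W$ is a non-zero multiple of $(x_1\cdots x_m)^{N-1}$, and $\varphi$ is
a Belyi system. We call a Belyi system a {\em star}\, if, after renumbering the $\varphi_i$
and changing $x$ linearly, one has $u_{an}=x_a^N$ for all $a$.

\bip

Let $\varphi$ be a Belyi system and $D$ an irreducible component of $M\setminus U$. As $u$ is
finite, exactly one of the $u_{ij}$, $i<j$, vanishes on $D$. We say that $D$ {\em lies
over}\, $\{i,j\}$, and denote by $k(D)$ the order of $u_{ij}$ along $D$.

\bip

{\bf 3.2. Lemma.} {\em Let $D$ lie over $\{i,j\}$, let $k=k(D)$, and let
$u_{ij},y_1,\ldots,y_m$ be any linear coordinates on $\C^n$. Near a general point of $D$
there is a function $s$ such that $u_{ij}=s^k$ and $s,y_1,\ldots,y_m$ are coordinates on $M$.
In particular, $W$ has order $k-1$ along $D$.}

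\sip

\Proof Near a general point of $D$ the function $u_{ij}$ is a unit times the $k$-th power of
a local equation of $D$. So it has a $k$-th root $s$, which is again a local equation. The
map from $D$ to the hyperplane $u_{ij}=0$ is finite, hence a local isomorphism at a general
point. There the $y_a$ restrict to coordinates on $D$. \qed

\bip

{\bf 3.3. Proposition.} {\em The multiplication on $U$ with canonical coordinates $u_i$
extends to $M$. The result is a generically semisimple $F$-manifold $M_\varphi$ with
$$
e=\p_t,\qquad E=t\p_t+\frac1N\sum_a x_a\p_a,\qquad
\p_a\circ\p_b=\mu_{ab}^0\,e+\sum_c\mu_{ab}^c\,\p_c,
$$
where $\mu^0_{ab}$ and $\mu^c_{ab}$ are homogeneous polynomials in $x$ of degrees $2N-2$ and
$N-1$ respectively. The germ $(M_\varphi,0)$ is irreducible.}

\sip

\Proof Let $D$ lie over $\{1,2\}$, say, and apply Lemma 3.2 with $y_a=u_{a+1}$. The
coordinate fields are
$$
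\p_s=ks^{k-1}\pi_1,\qquad \pi_1+\pi_2,\qquad \pi_3,\ \ldots,\ \pi_n .
$$
All but the first are orthogonal idempotents. The only other non-zero products are
$(\pi_1+\pi_2)\circ\p_s=\p_s$ and $\p_s\circ\p_s=ks^{k-1}\p_s$. So the multiplication is
holomorphic outside a subset of codimension two, and hence everywhere. The identities of
2.1 hold on $U$, and by continuity on $M$.

\sip

On $U$ the structure functions are the unique solution of the equations
\begin{equation}\label{mu}
\p_a\varphi_i\,\p_b\varphi_i=\mu^0_{ab}+\sum_c\mu^c_{ab}\,\p_c\varphi_i,\qquad i=1,\ldots,n.
\end{equation}
They are therefore independent of $t$ and homogeneous of the stated degrees. Being entire,
they are polynomials. They vanish at $0$, so $T_0M$ is a local algebra. \qed

\bip

For $k\geq 2$ the local model in this proof is the product of the two-dimensional
$F$-manifold $I_2(2k)$ with a semisimple one, and $u$ is an ordered version of the
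Lyashko--Looijenga map; see \cite{H}.

\bip

{\bf 3.3.1. Example.} Take $\varphi=(0,\ \frac43y^3,\ x^2y-\frac13x^3)$. Then
$$
3u_{21}=4y^3,\qquad 3u_{31}=x^2(3y-x),\qquad 3u_{23}=(x-2y)^2(x+y),\qquad
W=4xy^2(x-2y).
$$
This is a Belyi system, and $\beta$ is the cubic Chebyshev polynomial up to fractional
linear transformations. Solving (\ref{mu}) gives the multiplication (\ref{ex}).

\bip

{\bf 3.3.2. Example.} Take $\varphi_i=\frac12\sum_{a<i}x_a^2$. Up to scaling, this is the
system 3.1.2 for a chain, with $N=2$. Equations (\ref{mu}) give
\begin{equation}\label{chain}
\p_a\circ\p_b=x_a\,\p_b\qquad \mbox{for}\ \ a\leq b .
\end{equation}

\bip

{\bf 4. Lauricella connections.} The connections of this section are classical. They
underlie the hypergeometric systems of \cite{DM,CHL}, and were studied as flat structures
on semisimple $F$-manifolds in \cite{LP,L}.

\bip

{\bf 4.1. Reminder.} Given $\ve=(\ve_1,\ldots,\ve_n)\in\C^n$, put
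$r_{ij}=\ve_j\pi_i-\ve_i\pi_j$ and $R_{ij}X=du_{ij}(X)\,r_{ij}$. In the frame $\pi_i$ on $U$
define
\begin{equation}\label{laur}
\nabla^\ve=d-\sum_{i<j}\frac{du_{ij}}{u_{ij}}\,R_{ij}.
\end{equation}
This connection is torsion-free and invariant under the flow of $E$. It is characterized by
\begin{equation}\label{char}
\nabla^\ve e=0,\qquad \nabla^\ve_{\pi_i}\pi_j=\frac{r_{ij}}{u_{ij}}\quad (i\neq j).
\end{equation}
It is compatible with $\circ$, because $[R_{ij},C]$ is a multiple of $du_{ij}$.

\sip

It is also flat. By the usual criterion for connections of the form (\ref{laur}), it is
enough that $R_{ij}$ commute with the $R$'s of pairs disjoint from $\{i,j\}$, which is
obvious, and with $R_{ij}+R_{il}+R_{jl}$. The latter operator kills the frame vectors other
than $\pi_i,\pi_j,\pi_l$, and acts on the span of these three as
$$
X\longmapsto(\ve_i+\ve_j+\ve_l)X-(\ve_i\,du_i+\ve_j\,du_j+\ve_l\,du_l)(X)\cdot(\pi_i+\pi_j+\pi_l).
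$$
This commutes with $R_{ij}$, since $R_{ij}$ kills $\pi_i+\pi_j+\pi_l$ and the 1-form in
brackets kills $r_{ij}$.

\sip

Recall finally that a flat torsion-free connection satisfies $\Lie_E\nabla=\nabla\nabla E$.
In particular, $\nabla^\ve\nabla^\ve E=0$.

\bip

{\bf 4.2. Definition.} A vector $\ve\in\C^n$ is {\em adapted}\, to a Belyi system if, for each
component $D$ lying over a pair $\{i,j\}$,
$$
\ve_i+\ve_j=1-\frac1{k(D)},\qquad\mbox{and moreover}\ \ \ve_i=\ve_j=0\ \ \mbox{if}\ \ k(D)=1 .
$$

The first requirement is the familiar Schwarz condition, cf.\ \cite{DM,CHL}.

\bip

{\bf 4.2.1. Proposition.} {\em If $\ve$ is adapted to $\varphi$, then $\nabla^\ve$ extends to
a flat structure on $M_\varphi$.}

\sip

\Proof It suffices to extend it across a general point of each component $D$. Let $D$ lie
over $\{1,2\}$, and put $w=u_{12}$ and $k=k(D)$. If $k=1$, the $u_i$ are local coordinates
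and $R_{12}=0$, so there is nothing to prove.

\sip

Let $k\geq2$. Then $dw(r_{12})=1-1/k\neq0$, so the linear coordinates $y_a$ in Lemma 3.2
can be chosen with $dy_a(r_{12})=0$. We must check that the symmetric tensors
$\nabla^\ve dy_a$ and $\nabla^\ve ds$ are holomorphic. For a linear function $f$ of the $u_i$
one has
$$
\nabla^\ve df=\sum_{i<j}df(r_{ij})\,\frac{du_{ij}^2}{u_{ij}} .
$$
This settles the case $f=y_a$. For $f=w$ it gives
$$
\nabla^\ve dw=\Big(1-\frac1k\Big)\frac{dw^2}{w}+\Theta,\qquad
\Theta=\sum_{l\geq3}\ve_l\Big(\frac{du_{1l}^2}{u_{1l}}-\frac{du_{2l}^2}{u_{2l}}\Big).
$$
As $u_{1l}=u_{2l}+w$, we can write $\Theta=w\,\Theta_1+dw\cdot\Theta_2$ with holomorphic
$\Theta_1$ and $\Theta_2$. For $s=w^{1/k}$ the terms containing $dw^2/w$ cancel, and
$$
\nabla^\ve ds=\frac{s}{kw}\,\Theta=\frac sk\,\Theta_1+ds\cdot\Theta_2
$$
is holomorphic. \qed

\bip

{\bf 5. Classification of the flat Belyi systems.} We first show that an arbitrary formal
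$(T)$-structure over $(M_\varphi,0)$ degenerates to a flat structure of a very special
shape. We then recognize the latter as a Lauricella connection.

\bip

{\bf 5.1. Proposition.} {\em Suppose that there is a formal $(T)$-structure over
$(M_\varphi,0)$. Then $M_\varphi$ has a flat structure of the form
\begin{equation}\label{special}
\nabla e=0,\qquad \nabla_e\p_c=0,\qquad \nabla_{\p_a}\p_c=\al_{ac}(x)\,e,
\end{equation}
where the $\al_{ac}$ are homogeneous polynomials of degree $N-2$. They are given by
\begin{equation}\label{alpha}
\al_{ac}=\p_a\mu^b_{bc}-\p_b\mu^b_{ac}\qquad\mbox{for any}\ \ b\neq a\ \ \mbox{(no summation)}.
\end{equation}}

\Proof We use the notation of 2.3 and assign weights
$$
|x_a|=1,\qquad |t|=|z|=N,\qquad |v_0|=0,\qquad |v_a|=N-1 .
$$
By the {\em order}\, of a power series we mean the least weight of its monomials. By
Proposition 3.3, the operator $z\p_a+C_a$ raises weight by exactly $N-1$, while $z\p_0+C_0$
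preserves weight.

\sip

Now consider the operators $zB_0$ and $zB_a$. A matrix entry of order $\nu$ that takes some
$v_c$, $c\geq1$, to $v_0$ raises weight by at least $\nu+1$. Every other entry raises weight
by at least $N$. In particular, $zB_0$ strictly raises weight.

\sip

Let $A_a=B_a|_{z=0}$, and let $\gamma_{ac}$ be the coefficient of $v_0$ in $A_av_c$. The
coefficient of $z$ in the equation $[D_a,D_b]=0$ is (\ref{first}). Since $m\geq 2$, we can
choose $b\neq a$. Apply (\ref{first}) to $v_c$, and discard all coefficients of order at
least $N-1$. The coefficients of $C_av_{c'}$ and $C_bv_{c'}$ are of this kind for every
$c'\geq1$, whereas $C_av_0=v_a$ and $C_bv_0=v_b$. What is left is
$$
(\p_aC_b-\p_bC_a)v_c-\gamma_{ac}v_b+\gamma_{bc}v_a\equiv0 .
$$
The coefficient of $v_b$ gives
\begin{equation}\label{gamma}
\gamma_{ac}=\p_a\mu^b_{bc}-\p_b\mu^b_{ac}+(\mbox{terms of weight}\geq N-1).
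\end{equation}
Thus $\gamma_{ac}$ has order at least $N-2$, and its part $\al_{ac}$ of weight $N-2$ is given
by (\ref{alpha}). The terms of $B_a$ that are divisible by $z$ have weight at least $N$.

\sip

It follows that $D_0$ does not lower weight, and that $D_a$ raises it by at least $N-1$.
Their components of weight $0$ and $N-1$ are, respectively,
$$
z\nabla_e+C_0\qquad\mbox{and}\qquad z\nabla_{\p_a}+C_a,
$$
with $\nabla$ as in (\ref{special}). These components commute, because their commutators are
the lowest weight components of the commutators of $D_0,\ldots,D_m$. The coefficients of
$z^2$ and $z$ in this statement say that $\nabla$ is flat and that $d^\nabla C=0$. Finally,
equation (\ref{first}) for $\nabla$, applied to $e$, gives $\al_{ab}=\al_{ba}$. So $\nabla$ is
torsion-free. \qed

\bip

{\bf 5.1.1. Example.} For the multiplication (\ref{ex}), with $(x_1,x_2)=(x,y)$, formula
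(\ref{alpha}) gives $\al_{12}=0$ and $\al_{22}=2x+2y$. Hence
$$
[\nabla_{\p_x},\nabla_{\p_y}]\,\p_y=(\p_x\al_{22}-\p_y\al_{12})\,e=2e\neq0 .
$$
So there is no formal $(T)$-structure over this germ.

\bip

{\bf 5.1.2. Example.} For $n\geq4$ the multiplication (\ref{chain}) has no compatible
connection near $0$, flat or not. Indeed, (\ref{gamma}) was deduced from (\ref{first})
alone. For $a=c=2$ it gives $\gamma_{22}(0)=0$ if we take $b=1$, and $\gamma_{22}(0)=1$ if we
take $b=3$.

\bip

{\bf 5.2. Proposition.} {\em Let $\nabla$ be a flat structure on $M_\varphi$ of the form
(\ref{special}), with $\al_{ac}$ homogeneous of degree $N-2$. Then $\nabla=\nabla^\ve$ for an
adapted vector $\ve$ with $\sum_i\ve_i=1-1/N$.}

\sip

\Proof The forms $dx_a$ are parallel, and $E(x_a)=x_a/N$. Hence
$dx_a(\nabla_XE)=dx_a(X)/N$ for all $a$, which means that
$$
\nabla_XE=\frac1NX+\eta(X)\,e
$$
for some 1-form $\eta$. The tensor $\sum\al_{ac}\,dx_a\,dx_c\otimes\p_t$ is invariant under the
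flow of $E$, and so is $\nabla$. Thus $\nabla\nabla E=0$, that is, $\nabla\eta=0$. On $U$ write
$\eta=\sum\ve_i\,du_i$, where for the moment the $\ve_i$ are functions. From
$\nabla_eE=[e,E]=e$ we get $\sum\ve_i=1-1/N$.

\sip

Let $i\neq j$. Compatibility gives
$(\nabla_{\pi_i}\circ)(\pi_j,\pi_j)=(\nabla_{\pi_j}\circ)(\pi_i,\pi_j)$, or
$$
\nabla_{\pi_i}\pi_j-2\,\pi_j\circ\nabla_{\pi_i}\pi_j
=-\pi_j\circ\nabla_{\pi_j}\pi_i-\pi_i\circ\nabla_{\pi_j}\pi_j .
$$
So $\nabla_{\pi_i}\pi_j=\nabla_{\pi_j}\pi_i$ lies in the span of $\pi_i$ and $\pi_j$. Write it
as $g_{ij}\pi_i+g_{ji}\pi_j$. Since $\nabla e=0$,
$$
\nabla_{\pi_i}E=\pi_i+\sum_{j\neq i}(u_j-u_i)\,\nabla_{\pi_i}\pi_j .
$$
Comparing the coefficients of $\pi_j$ we find $(u_j-u_i)g_{ji}=\ve_i$. Therefore $\nabla$
satisfies (\ref{char}), and is given by formula (\ref{laur}) with the functions $\ve_i$ in
place of constants. But $\eta(r_{ij})=0$, so this formula gives
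$\nabla\eta=\sum d\ve_i\otimes du_i$. As $\nabla\eta=0$ and $U$ is connected, the $\ve_i$ are
constant.

\sip

By (\ref{special}), the volume form
$dt\wedge dx_1\wedge\cdots\wedge dx_m=W^{-1}du_1\wedge\cdots\wedge du_n$ is parallel. As
$\mathrm{tr}\,R_{ij}=\ve_i+\ve_j$, this says that
$$
\frac{dW}{W}=\sum_{i<j}(\ve_i+\ve_j)\,\frac{du_{ij}}{u_{ij}} .
$$
Take the residue along a component $D$ lying over $\{i,j\}$. By Lemma 3.2 we obtain
$k(D)-1=(\ve_i+\ve_j)\,k(D)$. If $k(D)=1$, then $u_1,\ldots,u_n$ are coordinates near a
general point of $D$. So $\nabla_{\pi_i}\pi_j=r_{ij}/u_{ij}$ is holomorphic there, which
forces $\ve_i=\ve_j=0$. \qed

\bip

{\bf 5.3. Theorem.} {\em For a Belyi system $\varphi$ the following are equivalent:
\begin{itemize}
\item[(i)] there is a formal $(T)$-structure over $(M_\varphi,0)$;
\item[(ii)] $M_\varphi$ has a flat structure near $0$;
\item[(iii)] $M_\varphi$ has a global flat structure with $\nabla e=0$ and $\nabla\nabla E=0$;
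\item[(iv)] either $\varphi$ is a star, or $n=3$ and the Belyi function
$\beta:\PP^1\to\PP^1$ is a Galois covering.
\end{itemize}}

\Proof Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(i).

\sip

Assume (i). By Propositions 5.1 and 5.2 there is an adapted vector $\ve$ with
$\sum\ve_i=1-1/N$. In particular, all components lying over $\{i,j\}$ have the same
multiplicity $k_{ij}$, and $\ve_i+\ve_j=1-1/k_{ij}$.

\sip

Suppose first that some $k_{ij}=1$. Then $\ve_i=0$, and every other $\ve_l=1-1/k_{il}$ is
either $0$ or at least $1/2$. Their sum lies strictly between $0$ and $1$. So exactly one of
them is non-zero, say $\ve_n=1-1/N$. Then $k_{an}=N$ for all $a$, and $u_{an}$ is the $N$-th
power of a linear form. These linear forms are independent by 3.1(i). Thus $\varphi$ is a
star.

\sip

Suppose next that all $k_{ij}\geq2$. Then
$$
n-1>(n-1)\sum_i\ve_i=\sum_{i<j}(\ve_i+\ve_j)\geq\frac{n(n-1)}4,
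$$
so $n=3$. The function $\beta$ has constant ramification index over each of the points $0$,
$1$, $\infty$. It is thus an orbifold covering of the sphere with cone points of orders
$k_{13}$, $k_{12}$, $k_{23}$. As its source $\PP^1$ is simply connected, it is the universal
covering, and hence Galois. This proves (iv).

\sip

Assume (iv). By 4.1 and Proposition 4.2.1, it suffices for (iii) to find an adapted vector.
For a star take $\ve=(0,\ldots,0,1-1/N)$. Let now $n=3$ and let $\beta$ be Galois, so that the
multiplicities $k_{ij}$ are well defined. If one of them equals $1$, then by the
Riemann--Hurwitz formula the other two equal $N$, and $\varphi$ is a star. Otherwise the
solution of the three equations $\ve_i+\ve_j=1-1/k_{ij}$ is adapted. \qed

\bip

The Galois coverings of $\PP^1$ by $\PP^1$ are the quotients by the cyclic, dihedral,
tetrahedral, octahedral and icosahedral groups. Every other rational Belyi function gives
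an $F$-manifold without flat structure.

\bip

{\bf 5.3.1. Corollary.} {\em For every $n\geq3$ there are infinitely many non-isomorphic
irreducible germs of $n$-dimensional generically semisimple $F$-manifolds with Euler field
which have no flat structure and are induced by no $(TE)$-structure.}

\sip

\Proof For $n=3$ take $\beta=(1+T_N)/2$, where $T_N$ is the Chebyshev polynomial of degree
$N\geq3$. Its fibre over $1$ has both simple and double points, so it is not Galois. For
$n\geq4$ take the system 3.1.2 of a chain, with any $N\geq2$. There $u_{ij}$ is the $N$-th
power of a linear form only if $i$ and $j$ are neighbours, so it is not a star. The functions
$u_i$ are the canonical coordinates that vanish at $0$, and are determined by the germ up to
order. Hence the local degree $N^{n-1}$ of $u$ distinguishes the examples. \qed

\bip

Combining this with Lemma 2.4 and Example 5.1.2 we get

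\bip

{\bf 5.3.2. Corollary.} {\em All generically semisimple $F$-manifolds of dimension $n$ have
local flat structures if and only if $n\leq2$. They all have local compatible connections if
and only if $n\leq3$.}

\bip

{\bf 5.3.3. Remarks.} The obstructions involve only Taylor series at the origin. So
(\ref{ex}) and (\ref{chain}), read over the real numbers, are counterexamples for $C^\infty$
connections as well.

\sip

A formal $(T)$-structure is a deformation quantization of the structure sheaf of the
Lagrangian variety $\mathrm{Spec}\,T_M\subset T^*M$. For smooth Lagrangian subvarieties the
obstructions to such quantizations were determined in \cite{BGKP}; Example 5.1.2 is a
singular relative of the half-form condition found there.

\sip

The algebra $T_0M_\varphi$ has a socle of dimension $n-1\geq2$, so it is not a Frobenius
algebra. Our results leave open the existence of flat structures, and of Frobenius metrics,
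on generically semisimple $F$-manifolds all of whose tangent algebras are Frobenius.

\bip

{\small
\begin{thebibliography}{BGKP}

\bibitem[AL]{AL} A.\ Arsie and P.\ Lorenzoni, {\em Complex reflection groups, logarithmic
connections and bi-flat $F$-manifolds}, Lett.\ Math.\ Phys.\ {\bf 107} (2017).

\bibitem[BGKP]{BGKP} V.\ Baranovsky, V.\ Ginzburg, D.\ Kaledin and J.\ Pecharich, {\em
Quantization of line bundles on Lagrangian subvarieties}, Selecta Math.\ {\bf 22} (2016).

\bibitem[BH]{BH} A.\ Basalaev and C.\ Hertling, {\em 3-dimensional $F$-manifolds}, Lett.\
Math.\ Phys.\ {\bf 111} (2021).

\bibitem[CHL]{CHL} W.\ Couwenberg, G.\ Heckman and E.\ Looijenga, {\em Geometric structures
on the complement of a projective arrangement}, Publ.\ Math.\ IH\'ES {\bf 101} (2005).

\bibitem[DH1]{DH1} L.\ David and C.\ Hertling, {\em Regular $F$-manifolds: initial conditions
and Frobenius metrics}, Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ {\bf 17} (2017).

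\bibitem[DH2]{DH2} L.\ David and C.\ Hertling, {\em Meromorphic connections over
$F$-manifolds}, in: Integrability, Quantization, and Geometry I, Proc.\ Sympos.\ Pure Math.\
{\bf 103.1}, AMS, 2021.

\bibitem[DM]{DM} P.\ Deligne and G.D.\ Mostow, {\em Monodromy of hypergeometric functions and
non-lattice integral monodromy}, Publ.\ Math.\ IH\'ES {\bf 63} (1986).

\bibitem[H]{H} C.\ Hertling, {\em Frobenius manifolds and moduli spaces for singularities},
Cambridge University Press, 2002.

\bibitem[HM]{HM} C.\ Hertling and Yu.I.\ Manin, {\em Weak Frobenius manifolds}, Int.\ Math.\
Res.\ Notices (1999), no.\ 6.

\bibitem[KMS]{KMS} M.\ Kato, T.\ Mano and J.\ Sekiguchi, {\em Flat structure on the space of
isomonodromic deformations}, SIGMA {\bf 16} (2020).

\bibitem[L]{L} P.\ Lorenzoni, {\em Darboux--Egorov system, bi-flat $F$-manifolds and
Painlev\'e VI}, Int.\ Math.\ Res.\ Notices (2014), no.\ 12.

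\bibitem[LP]{LP} P.\ Lorenzoni and M.\ Pedroni, {\em Natural connections for semi-Hamiltonian
systems: the case of the $\epsilon$-system}, Lett.\ Math.\ Phys.\ {\bf 97} (2011).

\bibitem[M]{M} Yu.I.\ Manin, {\em $F$-manifolds with flat structure and Dubrovin's duality},
Adv.\ Math.\ {\bf 198} (2005).

\end{thebibliography}
}

\end{document}
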